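# Binding of Multicomponent Unitary Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-component unitary fermions have been found numerically to separate into four-particle clusters, with $E_8/E_4=2.04\pm0.05$. It has since been conjectured that no state of mixed spatial symmetry is bound in the contact limit, for any number $\kappa$ of components. In this Letter we prove that the Pauli principle raises the energy of $2\kappa$ particles above the bosonic value by at most $O(\kappa^{1/3})$, even at zero two-body range. Combined with the published liquid-drop law for unitary bosons, this gives $E_{2\kappa}/E_\kappa=2+0.70(12)\,\kappa^{-1/3}+o(\kappa^{-1/3})$, so two clusters bind when $\kappa$ is large. Published bosonic data also imply a bound state of mixed symmetry at $\kappa=59$. Without any many-body numerical input, we prove that two clusters bind for every $\kappa\ge4$ if the three-body force is weak.

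---

Fermions with several internal components are common to cold-atom and nuclear physics. When the scattering length diverges, the two-body problem loses its scale and the two fields share their few-body phenomena [1]. Nucleons have four components, and the lightest nuclei can be described by an expansion around this unitary limit [2]. Whether the expansion reaches heavier nuclei depends on what happens once there are more particles than components.

With $\kappa\ge3$ components, a three-body force is needed to prevent collapse [3]. Up to $\kappa$ particles can then occupy a spatially symmetric state and behave as bosons. Quantum Monte Carlo calculations, which have no sign problem in this case, find that unitary bosons form a saturating liquid [4,5], although the energies of large clusters retain some dependence on the regulator [6].

Beyond $\kappa$ particles the evidence has pointed to clustering. Dawkins, Carlson, van Kolck, and Gezerlis [7] obtained $E_8/E_4=2.04\pm0.05$ for $\kappa=4$. They proposed that clustering is universal among weakly bound multicomponent fermions, while remarking that more components should favor binding. Contact theories likewise fail to bind $^{16}$O [8]. Schäfer, Contessi, Kirscher, and Mareš [9] found mixed-symmetry bound states only below a critical cutoff. From a frozen-core treatment of $\kappa+1$ particles with $\kappa\le150$, they concluded that no such state survives the contact limit. For two components, Goto [10] recently proved exact clustering into dimers at positive scattering length.

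Here we show that clustering does not extend to all $\kappa$. Many-component fermions are known to resemble bosons, from the exact solution in one dimension [11] and from experiments in three [12]. To decide binding, however, the difference between the two energies must be controlled to better than the surface energy of a drop. We prove inequalities that do this at arbitrary coupling. The inequalities are unconditional. Their consequences for large $\kappa$ use the bosonic results of Ref. [4], which we quote and do not prove.

With $\hbar=m=1$, the Hamiltonian is

$$H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}V_{ij}+\sum_{i<j<k}V_{ijk},\tag{1}$$

with the potentials of Ref. [7]:

$$V_{ij}=-\frac{g\mu^2}{2}\,e^{-\mu^2r_{ij}^2/2},\qquad V_{ijk}=\frac{V_3\mu^2}{8}\,e^{-\mu^2R_{ijk}^2/32}.\tag{2}$$

Here $R_{ijk}^2=r_{ij}^2+r_{ik}^2+r_{jk}^2$, and unitarity fixes $g=2.6840$ [13]. Let $E_N$ be the lowest energy of $N$ fermions distributed as evenly as possible over $\kappa\ge4$ components, and let $E_N^B$ be that of $N$ bosons. The absolute ground state is symmetric, so $E_N\ge E_N^B$, with equality for $N\le\kappa$.

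In Ref. [7] the potentials act only among distinct components. We denote that Hamiltonian by $H'$ and its energies by $E'_N$. Then $E'_\kappa=E_\kappa$. Since $V_{ijk}\ge0$,

$$H'\le H+\sum_{\text{like pairs}}|V_{ij}|,\qquad r_{ij}^2|V_{ij}|\le g/e<1.\tag{3}$$

At fixed $V_3$, rescaling the coordinates shows that all energies are proportional to $\mu^2$. The ratio $E'_8/E_4$ is therefore independent of $\mu$, and the extrapolation in $\mu$ performed in Ref. [7] estimates its value at $V_3=3$. To reach zero two-body range we also consider the hard-core model [5,6], in which $V_{ijk}$ is replaced by the constraint $R_{ijk}\ge R_c$. Our bounds for that model do not depend on $\mu$, so they survive $\mu\to\infty$ at fixed $R_c$.

Following Feynman and Wu and Feenberg [14], we multiply the exact bosonic ground state $\Phi$ by a function $F$ carrying the required antisymmetry. Where necessary, $\Phi$ is defined in a box whose size is sent to infinity at the end. As in the construction of Berry and Robbins [15], we let $F$ take values in an auxiliary Hilbert space. Each coordinate $F_a\Phi$ is then an admissible fermionic state, although $|F|$ need not have nodal surfaces.

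For real, Lipschitz $F$, integration by parts gives $\langle F_a\Phi|H-E_N^B|F_a\Phi\rangle=\frac12\langle|\nabla F_a|^2\rangle$, where the last average is over $\Phi^2$. Summing over $a$,

$$E_N-E_N^B\le\frac{\langle|\nabla F|^2\rangle}{2\langle|F|^2\rangle}.\tag{4}$$

For $E'_N$, Eq. (3) adds $\langle|F|^2\sum_{\rm like}|V_{ij}|\rangle/\langle|F|^2\rangle$ to the right-hand side. All the singular correlations of the unitary limit are contained in $\Phi$.

We need one property of $\Phi$. Let $\nu(r)=(N-1)\Pr(r_{12}<r)$ be the mean number of neighbors within a distance $r$. There is a length $\ell>0$, independent of $N$, such that

$$\nu(r)\le(r/\ell)^3\quad\text{for all } r\ge\ell.\tag{5}$$

The Supplemental Material proves this for Eq. (2) with any $V_3>0$, and for the hard core with $\ell=R_c/7$. We now make three choices of $F$, for increasing numbers of particles.

First, take $N=\kappa+1$, with particles 1 and 2 in the same component, and set $F=\mathbf r_1-\mathbf r_2$. Since $|\nabla F|^2=6$,

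$$E_N-E_N^B\le\frac{3}{\langle r_{12}^2\rangle}=\frac{3(N-1)}{2N\,r_N^2},\tag{6}$$

where $r_N$ is the rms radius of the bosonic cluster about its center of mass.

Second, take $N=2\kappa$, and let $\mathbf s_c$ be the separation of the two particles of component $c$. We choose

$$F=\bigotimes_{c=1}^{\kappa}h(s_c)\,\hat{\mathbf s}_c,\qquad h(s)=\min(s/\ell,1).\tag{7}$$

Each unit vector changes sign under its own exchange, and $|F|=1$ unless two like particles are closer than $\ell$. This keeps the norm under control despite the $\kappa$ antisymmetrizations. With $M=2\kappa-1$, Eq. (5) gives

$$\langle|F|^2\rangle\ge1-\kappa\Pr(r_{12}<\ell)\ge\frac{\kappa-1}{M}.$$

Each like pair contributes at most $h'^2+2h^2/s^2$ to $\frac12|\nabla F|^2$, and at most a further $h^2/s^2$ in the case of $H'$. The sum does not exceed $4/\max(s,\ell)^2$. Using Eq. (5) again,

$$\Big\langle\frac1{\max(r_{12},\ell)^2}\Big\rangle=\int_\ell^\infty\frac{2\,dr}{r^3}\Pr(r_{12}<r)\le\int_0^\infty\frac{2\,dr}{r^3}\min\Big(\frac{r^3}{M\ell^3},1\Big)=\frac{3}{\ell^2M^{2/3}}.$$

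The excess energy is thus at most $12\kappa M^{1/3}/[(\kappa-1)\ell^2]$. For $\kappa\ge4$ this gives our central inequality,

$$0\le E_{2\kappa}-E^B_{2\kappa}\le\frac{21\,\kappa^{1/3}}{\ell^2}.\tag{8}$$

The upper bound also holds for $E'_{2\kappa}$, and in particular for the Hamiltonian used in Ref. [7].

Third, take any $N$ in the hard-core model. We surround each particle by an auxiliary orbital $u_i$, small enough that the orbitals of like particles never overlap. The product $u_1\wedge\dots\wedge u_N$ is then antisymmetric and has unit norm in every configuration. Nonoverlapping orbitals were used by Lewin [16] in density-functional theory; here their radii follow the distance to the nearest like particle. The calculation in the Supplemental Material yields

$$0\le\frac{E_N-E_N^B}{N}\le\frac{90}{\ell^2\kappa^{2/3}}\qquad\text{for all } N\text{ and }\mu.\tag{9}$$

We now turn to binding. Two distant clusters give $E_{2\kappa}\le2E_\kappa$, so the question is whether the inequality is strict. Subadditivity ensures that $\epsilon_B=\lim E_N^B/N$ exists.

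Suppose that $E_{2\kappa}=2E_\kappa$ for all large $\kappa$, or that the same holds for $E'_{2\kappa}$. Equation (8) then gives $2E^B_\kappa-E^B_{2\kappa}\le21\kappa^{1/3}/\ell^2$. Dividing by $2\kappa$ and summing over $\kappa=N,2N,4N,\dots$, we obtain

$$E_N^B-N\epsilon_B\le29\,N^{1/3}/\ell^2.$$

Universal clustering would therefore force the surface tension of unitary bosons to vanish.

The bosonic calculations find otherwise. Carlson, Gandolfi, van Kolck, and Vitiello [4] report the liquid-drop law

$$E_N^B=N\epsilon_B\left[1+\eta N^{-1/3}+o(N^{-1/3})\right],\tag{10}$$

with $3\epsilon_B/E_3=90\pm10$ and $\eta=-1.7\pm0.3$. These values come from a fit to clusters with $30<N\le60$, and an independent bulk calculation gives $3\epsilon_B/E_3=87\pm5$. Whenever Eq. (10) holds with $\epsilon_B<0$ and $\eta<0$, the difference in Eq. (8) is negligible against the surface term, and

$$\boxed{\ \frac{E_{2\kappa}}{E_\kappa}=2+(2-2^{2/3})\,|\eta|\,\kappa^{-1/3}+o(\kappa^{-1/3}).\ }\tag{11}$$

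The published $\eta$ makes the coefficient $0.70\pm0.12$. For $H'$ the right-hand side is a lower bound on the ratio. In both cases two clusters bind for all sufficiently large $\kappa$. So do any $n\ge2$ clusters, because $E_{n\kappa}\le E_{2\kappa}+(n-2)E_\kappa$. Only the sign of $\eta$ matters for this conclusion. Our constants are too crude to locate its onset.

For the hard-core model, Eqs. (9) and (10) determine the ratio for every fixed $n$:

$$\frac{E_{n\kappa}}{E_\kappa}=n+(n-n^{2/3})\,|\eta|\,\kappa^{-1/3}+o(\kappa^{-1/3}).\tag{12}$$

They also constrain matter. Its energy per particle lies within $O(\kappa^{-2/3})$ of $\epsilon_B$, whereas that of an $N$-particle cluster exceeds $\epsilon_B$ by at least a constant times $N^{-1/3}$. If matter breaks into clusters at all, these must contain at least of order $\kappa^2$ particles, rather than $\kappa$.

Equation (6) is sharp enough to use at a directly simulated size. Define $\xi_N=3E_N^B/(NE_3)$ and $\bar R_3=(2|E_3|)^{-1/2}$, and measure densities by $\hat\rho=4\pi\rho\bar R_3^3/3$. Reference [4] finds that $\xi_N$ increases with $N$ and reaches $\xi_{60}\approx50$. It also finds that the central density of the drops agrees with the bulk value $\hat\rho=275\pm20$.

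Every breakup threshold of 60 fermions lies at or above $E_k^B+E^B_{60-k}$ for some $k\le30$. This exceeds $E^B_{60}$ by at least $k(\xi_{60}-\xi_k)|E_3|/3$. For the published energies that quantity is smallest at $k=1$, where it is about $16.7\,|E_3|$. Among profiles with peak density $\hat\rho$, a uniform sphere has the smallest radius, so $r_N^2\ge\frac35(N/\hat\rho)^{2/3}\bar R_3^2$. Equation (6) becomes

$$E_{60}-E^B_{60}\le5\cdot\frac{59}{60}\Big(\frac{\hat\rho}{60}\Big)^{2/3}|E_3|.\tag{13}$$

The right-hand side is $13.6\,|E_3|$ at $\hat\rho=275$, and stays below $16.7\,|E_3|$ up to $\hat\rho=370$. Sixty fermions in 59 components therefore lie below every threshold and have a bound state [17], necessarily of mixed symmetry. Equation (6) holds for any local, component-independent interaction at any cutoff. The conjecture of Ref. [9] is thus incompatible with the universal bosonic values of Ref. [4].

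Finally, we return to $H'$ and to small $\kappa$. The Supplemental Material proves, with no input from simulations, that

$$E'_{2\kappa}<2E_\kappa\quad\text{for every }\kappa\ge4\text{ and }0\le(\kappa-2)V_3\le0.06,\tag{14}$$

and that $E'_8/E_4>2.15$ at $V_3=0$. The clusters in this regime are comparable in size to the range of the force, so Eq. (14) is a rigorous counterpart of the low-cutoff binding seen in Ref. [9]. It shows that two-body unitarity alone does not enforce clustering, even for four components.

In summary, we have bounded the energy cost of the Pauli principle for multicomponent unitary fermions, without a fixed-node or frozen-core approximation. Given that unitary bosons form liquid drops, the bounds fix the leading departure of $E_{2\kappa}/E_\kappa$ from 2 and show that clusters bind when there are enough components. They do not decide whether eight four-component fermions bind at $V_3=3$ or at zero range. Any absence of binding there would reflect the small number of components, rather than a general property of the unitary limit.

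---

# Supplemental Material for: Binding of Multicomponent Unitary Fermions

*Equation (5) for the hard core.* Here the bound holds in every allowed configuration. A particle cannot have two neighbors closer than $R_c/\sqrt6$, since the three would have $R_{ijk}<R_c$. This settles $R_c/7\le r\le R_c/\sqrt6$.

For any point $\mathbf z$, $R_{ijk}^2$ is at most three times the sum of the squared distances of the three particles from $\mathbf z$. Open balls of radius $R_c/3$ around the particles therefore cover no point more than twice. Comparing volumes, the number of particles within $r\ge R_c/\sqrt6$ of a given one is at most

$$2(1+3r/R_c)^3\le2(3+\sqrt6)^3(r/R_c)^3<(7r/R_c)^3.$$

*Equation (5) for Gaussian potentials.* Set $\mu=1$. Constants below depend only on $V_3>0$. Divide space into unit cubes $Q$ with occupations $n_Q$. Using the summability of the Gaussian and $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$,

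$$\sum|V_{ij}|\le c_1\sum_Qn_Q^2,\qquad\sum V_{ijk}\ge c_2\sum_Qn_Q(n_Q-1)(n_Q-2),$$

with $c_2>0$. The potential energy is thus at least $\frac12c_2\sum n_Q^3-c_3N$. In a large enough box the energy of $\Phi$ is below $N$. Hence, with $T$ the kinetic energy,

$$\langle T\rangle+\Big\langle\sum_Qn_Q^3\Big\rangle\le CN.\tag{S1}$$

For $r\ge1$, counting pairs of cubes gives $N\nu(r)\le Cr^3\langle\sum n_Q^2\rangle\le C'Nr^3$.

For $r<1$, let $q$ be the number of other particles in the block of 27 cubes centered on the cube of particle 1. By symmetry and the arithmetic-geometric mean inequality, $N\langle q^2\rangle\le27^2\langle\sum n_Q^3\rangle$. Configurations with $q>1/r$ therefore contribute at most $r\langle q^2\rangle\le Cr$ to $\nu(r)$.

For the remaining configurations, fix particles $2,\dots,N$, so that $q$ depends only on the cube $Q$ containing particle 1. The Hölder and Sobolev inequalities give

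$$\int_{Q\cap\{r_{1j}<r\}}\Phi^2\,d^3r_1\le Cr^2\int_Q\left(|\nabla_1\Phi|^2+\Phi^2\right)d^3r_1.$$

At most $1/r$ values of $j$ contribute for each such cube. Summing over $j$ and $Q$, integrating over the other particles, and using Eq. (S1), we again obtain at most $Cr$.

Thus $\nu(r)\le C_0\max(r,r^3)$ for some $C_0\ge1$, and Eq. (5) holds with $\ell=1/C_0$.

*Equation (9).* Treat the component labels $c=(c_1,\dots,c_N)$ as variables of the wave function. $H$ is $SU(\kappa)$ invariant, and every multiplet contains a state with the most even populations. A trial state therefore need not have fixed populations.

Let $L=\ell\kappa^{1/3}$. Let $d_i$ be the smaller of $L$ and the distance from particle $i$ to the nearest particle with the same label. With $a_i=d_i/2$, define

$$u_i(\mathbf y)=a_i^{-3/2}\,u\!\left(\frac{\mathbf y-\mathbf r_i}{a_i}\right)\mathbf e_{c_i}\in L^2(\mathbb R^3)\otimes\mathbb R^\kappa,$$

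where $u(\mathbf y)=\sin(\pi y)/(\sqrt{2\pi}\,y)$ for $y<1$ and vanishes otherwise. This function satisfies

$$\|u\|=1,\qquad\|\nabla u\|^2=\pi^2,\qquad\big\|\tfrac32u+\mathbf y\cdot\nabla u\big\|^2=\frac{\pi^2}3+\frac14.$$

Distinct orbitals have different labels or disjoint supports, so $D=u_1\wedge\dots\wedge u_N$ has unit norm. The derivatives of $u_i$ with respect to the particle positions keep its label and support, and are orthogonal to it. Hence $|\nabla D|^2=\sum_i\|\nabla u_i\|^2$. The translation and dilation parts of each derivative are orthogonal by parity, and $|\nabla a_i|^2\le\frac12$. Therefore

$$\tfrac12|\nabla D|^2\le K\sum_id_i^{-2},\qquad K=\frac{7\pi^2}{3}+\frac14<23.3.\tag{S2}$$

To remove the singularity at $d_i=0$, we weight the labels by a probability $p(c)$ that depends on the positions. Call a pair close if its separation $r$ is below $\ell$. The hard core makes close pairs disjoint. Give the members of a close pair equal labels with probability $\sin^2(\theta r/\ell)$, where $\sin^2\theta=1/\kappa$, and choose the labels uniformly subject to this. Different close pairs are independent, and all other particles receive independent uniform labels. Then $p$ is continuous at $r=\ell$, and $\theta^2\le\tan^2\theta=1/(\kappa-1)$.

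The function $F=\sqrt p\,D$ is Lipschitz and totally antisymmetric in the variables $(\mathbf r_i,c_i)$. It satisfies $\sum_c|F|^2=1$ and

$$\sum_c|\nabla F|^2=\sum_c|\nabla\sqrt p|^2+\sum_cp\,|\nabla D|^2.$$

In Eq. (4), the first term costs $\theta^2/\ell^2$ per close pair, or at most $\theta^2/(2\ell^2)$ per particle. For the second term we use

$$d_i^{-2}\le L^{-2}+\sum_{j\ne i,\;r_{ij}<L}\delta_{c_ic_j}\left(r_{ij}^{-2}-L^{-2}\right).$$

On averaging over labels, a close partner contributes at most $\theta^2/\ell^2$. Every other particle shares the label of $i$ with probability $1/\kappa$. The neighbor count proved above then gives

$$\sum_cp\,d_i^{-2}\le\frac1{L^2}+\frac{\theta^2}{\ell^2}+\frac1\kappa\int_\ell^L\frac{2\,dr}{r^3}\,\frac{r^3}{\ell^3}\le\frac{3\kappa^{-2/3}+\theta^2}{\ell^2}.$$

The total cost per particle is at most $[3K\kappa^{-2/3}+(K+\frac12)/(\kappa-1)]/\ell^2$. Since $1/(\kappa-1)\le0.84\,\kappa^{-2/3}$ for $\kappa\ge4$, Eq. (9) follows.

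*Equation (14).* Choose $\mu^2=2$, so that $V_{ij}=-ge^{-r_{ij}^2}$ and $0\le V_{ijk}\le V_3/4$. Put $G=\kappa g/2$, and let $-\varepsilon(G)$ be the lowest eigenvalue of $-\nabla^2-Ge^{-r^2}$.

The internal kinetic energy of $\kappa$ particles is $(2/\kappa)\sum_{i<j}\mathbf p_{ij}^2$, with $\mathbf p_{ij}=(\mathbf p_i-\mathbf p_j)/2$. Dropping the three-body repulsion gives the Hall–Post bound [18],

$$E_\kappa\ge-(\kappa-1)\,\varepsilon(G).\tag{S3}$$

For $2\kappa$ particles, fill the orbitals $\phi$ and $z\phi$ in each component, with $\phi\propto e^{-[a(x^2+y^2)+bz^2]/2}$. The center of mass factorizes, leaving the internal kinetic energy

$$T_{\rm int}=\frac{(2\kappa-1)a}{2}+\frac{(4\kappa-1)b}{4}.$$

The density of one component has Fourier transform $(2-k_z^2/2b)\,e^{-k_\perp^2/4a-k_z^2/4b}$. Each pair of components therefore contributes $-gJ$, with

$$J=\frac a{a+2}\sqrt{\frac b{b+2}}\left[4-\frac4{b+2}+\frac3{(b+2)^2}\right].$$

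There are $8\binom\kappa3$ interacting triples, each contributing at most $V_3/4$. For $(\kappa-2)V_3\le0.06$ we obtain

$$\frac{E'_{2\kappa}}{\kappa-1}\le\frac{T_{\rm int}}{\kappa-1}-(J-0.015)\,G.\tag{S4}$$

It remains to show that the right-hand side lies below $-2\varepsilon(G)$.

For $\kappa=4$ we have $G=5.368$. Taking $a=5/2$ and $b=2$ gives $T_{\rm int}=16.25$ and $J>1.252$, so the right-hand side of Eq. (S4) is below $-1.22$. By the Birman–Schwinger principle [17], $\varepsilon(G)\ge k^2$ requires $G^2\,\mathrm{tr}B_k^2\ge1$, where

$$B_k(r,r')=e^{-r^2/2}\,\frac{e^{-k|r-r'|}-e^{-k(r+r')}}{2k}\,e^{-r'^2/2},\qquad r,r'>0.$$

Extending the integral to the whole plane and rotating by $45^\circ$ gives

$$\mathrm{tr}B_k^2=\frac{\pi}{8k^2}\left[\chi(\sqrt2k)-\chi(k/\sqrt2)^2\right],\qquad\chi(x)=e^{x^2}\mathrm{erfc}\,x.$$

At $k^2=0.605$, the values $\chi(1.1)=0.40173$ and $\chi(0.55)=0.59093$ give $G^2\,\mathrm{tr}B_k^2<0.99$. Hence $2\varepsilon<1.21$, as required. At $V_3=0$ the same estimates read $E'_8<-3.91$ and $E_4>-1.815$, so $E'_8/E_4>2.15$.

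For $\kappa\ge5$ we have $G\ge6.71$. Taking $a=5$ and $b=9/2$ gives $J>2.053$ and $T_{\rm int}/(\kappa-1)<10.97$. The right-hand side of Eq. (S4) is then below $-2.70-2.03\,(G-6.71)$.

Since $e^{-r^2}\le\mathrm{sech}^2r$, the lowest odd Pöschl–Teller level gives

$$\varepsilon(6.71)\le\left(\sqrt{6.96}-\tfrac32\right)^2<1.30.$$

Since $e^{-r^2}\le1$, it follows that $2\varepsilon(G)<2.60+2\,(G-6.71)$. This completes the proof of Eq. (14).
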